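\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{The decay threshold of a cabled knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clay and Watson showed that the $(p,q)$-cable of an $r$-decayed knot is $pq$-decayed when $q/p>r$, so that its large surgeries have non-left-orderable fundamental group. We determine exactly when a cable of an arbitrary nontrivial knot is decayed, and we compute its optimal constant from that of the companion. When $q\ge pr+1$ we also determine all left-orderable surgeries on the cable, which answers a question of Clay and Watson in this range. Finally, we show that the optimal constant of a decayed fibred positive knot is $2g-1$. For these companions the results give the exact counterpart of the Hedden--Hom cabling theorem for L-space knots.
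\end{abstract}

\maketitle

\begin{definition}
A left-ordering of a group is a strict total order preserved by left multiplication. An element is positive if it exceeds the identity. A nontrivial group that has a left-ordering is called left-orderable.
\end{definition}

The group $\pi_1(K)$ of a knot $K$ in $S^3$ is left-orderable \cite{BRW}, and the L-space conjecture \cite{BGW} predicts which Dehn surgeries retain this property. Let $\mu$ and $\lambda$ be the meridian and Seifert longitude of $K$. For a reduced fraction $r=m/n$ with $n>0$, put $\alpha_r=\mu^m\lambda^n$, so that $\pi_1(S^3_r(K))$ is the quotient of $\pi_1(K)$ by the normal closure of $\alpha_r$. Clay and Watson \cite{CW} introduced the following notion, to which we attach a number.

\begin{definition}
A nontrivial knot $K$ is $r$-decayed if, in each left-ordering of $\pi_1(K)$, the elements $\alpha_{r'}$ with $r'\ge r$ all have the same sign. It is decayed if this holds for some rational $r$. The decay threshold $\delta(K)$ is the infimum of such $r$, with $\delta(K)=\infty$ if there are none.
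\end{definition}

We will see that $K$ is $r$-decayed exactly when $r>\delta(K)$. In that case $\pi_1(S^3_r(K))$ is not left-orderable \cite[Theorem 3]{CW}. The main theorem of \cite{CW} states that the cable $C=C_{p,q}(K)$ of an $r$-decayed knot is $pq$-decayed if $q/p>r$. Its model in Heegaard Floer homology is sharper. By work of Hedden \cite{Hedden} and Hom \cite{Hom}, $C$ is an L-space knot if and only if $K$ is one and $q/p\ge 2g(K)-1$. The L-space surgeries on $C$ are then those of slope at least
\[2g(C)-1=pq-q+p\,(2g(K)-1).\]

Our main result gives the optimal range and the optimal constant for decay, with no hypothesis on the companion. Throughout, $p\ge2$ is the winding number of the cable and $q$ is prime to $p$. Let $u,v$ be the integers with $pu-qv=1$ and $0<v<p$, so that the Farey parents of $q/p$ are
\[s_-=\frac{q-u}{p-v}\ <\ \frac qp\ <\ s_+=\frac uv .\]

\begin{theorem}\label{thm:cable}
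Let $K$ be a nontrivial knot, $\delta=\delta(K)$ and $C=C_{p,q}(K)$. Then $C$ is decayed if and only if $\delta<s_+$. In that case
\begin{equation}\label{eq:main}
\delta(C)=\begin{cases}
\displaystyle pq-\inf_{j\ge1}\frac{jq-p\fl{j\delta}}{\ce{j/p}} & \text{if } \delta\le q/p,\\[3ex]
\displaystyle pq+\sup_{j\ge p}\frac{p\fl{j\delta}-jq}{\fl{j/p}} & \text{if } \delta> q/p.
\end{cases}
\end{equation}
\end{theorem}

In particular, the companion of a decayed cable is decayed. For $\delta<q/p$ the term $j=1$ gives
\[\delta(C)\le pq-q+p\fl{\delta}\le pq-1,\]
and the first inequality is an equality when $\delta$ is an integer. The proof of Theorem \ref{thm:cable} occupies Section \ref{sec:cable}.

Clay and Watson also showed that surgeries on $C$ of slope less than $pq-p-q$ have left-orderable fundamental group. They asked what happens between this slope and $pq$ \cite[Theorem 6 and Question 7]{CW}. In Section \ref{sec:surgery} we prove:

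\begin{theorem}\label{thm:surgery}
If $\delta(K)\le s_-$, then $\pi_1(S^3_r(C))$ is left-orderable if and only if $r<\delta(C)$.
\end{theorem}

Since $s_-\ge(q-1)/p$, this answers the question whenever $K$ is $r$-decayed for an integer $r<q/p$, as in all the examples of \cite{CW}. For a general decayed knot and each $p$, at most one $q$ with $q/p>\delta(K)$ is left out.

To compare these statements with Heegaard Floer homology one has to identify the threshold. In Section \ref{sec:positive} we do so for fibred knots with a positive diagram, a class that properly contains the positive braid knots.

\begin{theorem}\label{thm:positive}
If a fibred positive knot $K$ is decayed, then $\delta(K)=2g(K)-1$, and $\pi_1(S^3_r(K))$ is not left-orderable for any $r\ge 2g(K)-1$.
\end{theorem}

\begin{corollary}\label{cor:HH}
Let $K$ be a nontrivial fibred positive knot, or an iterated cable of one. Then $C=C_{p,q}(K)$ is decayed if and only if $K$ is decayed and $q/p>2g(K)-1$. In that case $\delta(C)=2g(C)-1$, and $\pi_1(S^3_r(C))$ is left-orderable if and only if $r<2g(C)-1$.
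\end{corollary}

Several authors have improved on \cite{CW} for special companions. Li and Siu \cite{LS} treated slopes in $[pq-1,pq]$ for certain cables of torus knots. Nie \cite{Nie} introduced property (D), which has the bound $2g-1$ built in, and showed that it passes to sufficiently twisted satellites with $1$-bridge braid pattern. The closest work is that of Clay and Lu \cite[Theorem 1.3]{CL}. For $q/p>2g(K)-1$ they show that the order-detected slopes of $C$ include $[-\infty,2g(C)-1]$, and that there are no others if the weakly detected slopes of $K$ lie in $[-\infty,2g(K)-1]$. For general companions they obtain containments. Our method for cables follows theirs and that of Boyer and Clay \cite{BC}: we combine the rotation number bounds of Jankins, Neumann and Naimi with the amalgamation theorem of Bludov and Glass. Rasmussen \cite{Ras} made the corresponding computation for L-spaces.

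Theorem \ref{thm:positive} rests on an inequality for actions on the line, Proposition \ref{prp:positive}. Clay, Lu and Staruch \cite{CLS} obtain bounds of this kind by reading the longitude of a positive diagram as a product of meridians, which is also our starting point. They reach $2g-1$ for a family that includes the positive braids containing a full twist, and they report that Nie has an unpublished proof for all positive braid knots.

We have not been able to identify the threshold of every decayed knot. A positive answer to the following question, which the L-space conjecture suggests, would extend Corollary \ref{cor:HH} to all nontrivial companions.

\begin{question}
Is $\delta(K)=2g(K)-1$ for every decayed knot $K$?
\end{question}

\section{A reformulation of decay}\label{sec:reformulation}

From now on, ordering means left-ordering, and actions on $\bR$ preserve orientation. For homeomorphisms of $\bR$ we write $f<g$ if $f(z)<g(z)$ for all $z$. This relation is invariant under composition on either side. Let $T_x$ be translation by $x$, and let $\sH$ be the group of increasing homeomorphisms that commute with $T_1$. The translation number $\tau\colon\sH\to\bR$ is monotone, continuous, invariant under conjugation and additive on commuting elements. Moreover $\tau(f)>0$ if and only if $f>\id$, and $\tau(f)=0$ if and only if $f$ has a fixed point. Every ordering of a nontrivial countable group has a dynamic realisation: an action on $\bR$ in which the orbit of $0$ is unbounded in both directions, and $g$ is positive exactly when $g(0)>0$.

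Let $K$ be a nontrivial knot and $P=\langle\mu,\lambda\rangle\cong\bZ^2$. For each ordering of $P$ there is a nonzero homomorphism $\tau\colon P\to\bR$, unique up to a positive factor, such that $w$ is positive whenever $\tau(w)>0$. The \emph{slope} of the ordering is $-\tau(\lambda)/\tau(\mu)\in\bR\cup\{\infty\}$. An irrational slope belongs to two orderings, and any other slope to four. The slope is continuous on the compact space of orderings of $P$, and the orderings of irrational slope are dense in that space.

If $P$ acts on $\bR$ without a global fixed point, then some element of $P$ has no fixed point. After a change of coordinate this element is $T_{\pm1}$, so $P$ acts through $\sH$. The same formula, with $\tau$ the translation number, then defines the slope of the action.

Let $\sD(K)$ be the set of slopes on $P$ of orderings of $\pi_1(K)$. These are the weakly order-detected slopes of \cite{BC}. The set $\sD(K)$ is closed by compactness, and it contains $0$, as one sees from the abelianisation. A subgroup is \emph{cofinal} if every element lies between two of its members.

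\begin{theorem}\cite[Theorem 1.7]{BC}\label{thm:cofinal}
If $\sD(K)\ne\bR\cup\{\infty\}$, then $P$ is cofinal in every ordering of $\pi_1(K)$.
\end{theorem}

In this situation, dynamic realisation turns each $s\in\sD(K)$ into an action of $\pi_1(K)$ in which $P$ has no global fixed point and has slope $s$. The next observation, which goes back to \cite{BC}, works in the other direction.

\begin{lemma}\label{lem:flip}
Let $A$ be a left-orderable group containing $P$, acting on $\bR$ so that $P$ has no global fixed point and has slope $s$. Then every ordering of $P$ of slope $s$ extends to an ordering of $A$ all of whose conjugates have slope $s$ on $P$.
\end{lemma}

\begin{proof}
Choose $z\in\bR$ and an ordering of its stabiliser $A_z$. Declare $g$ positive if $g(z)>z$, or if $g$ is a positive element of $A_z$. An element $w>\id$ is positive in every conjugate of this ordering, so all the conjugates have slope $s$. Together with its reverse, this ordering settles the case of irrational $s$. Otherwise, take $z$ to be a fixed point of a generator $\alpha$ of $\ker(\tau|_P)$. Reversing the ordering of $A_z$ changes the sign of $\alpha$ and keeps $\tau$, so all four orderings of slope $s$ occur.
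\end{proof}

\begin{proposition}\label{prp:equiv}
An ordering of $P$ extends to $\pi_1(K)$ if and only if its slope lies in $\sD(K)$. Moreover $\delta(K)=\sup(\sD(K)\cap\bR)$, and $K$ is $r$-decayed if and only if $r>\delta(K)$.
\end{proposition}

\begin{proof}
If $\sD(K)\ne\bR\cup\{\infty\}$, the first claim follows from Theorem \ref{thm:cofinal} and Lemma \ref{lem:flip}. Otherwise, the orderings of $P$ that extend form a closed set containing every ordering of irrational slope, so all orderings extend.

If an ordering has slope $s<r$ or $s=\infty$, then $\tau(\alpha_{r'})$ is nonzero and of constant sign for $r'\ge r$. If instead $s\in\sD(K)$ is finite and $s\ge r$, there is an ordering of $P$ of slope $s$ in which $\alpha_r$ is negative and $\alpha_{r'}$ is positive for all $r'>s$. This ordering extends to $\pi_1(K)$. So $K$ is $r$-decayed exactly when $\sD(K)$ misses $[r,\infty)$, and the remaining claims follow because $\sD(K)$ is closed.
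\end{proof}

In particular $\delta(K)\in\sD(K)$ when $K$ is decayed. We will glue orderings with the following result.

\begin{theorem}\cite[Theorem A]{BG}\label{thm:BG}
Let $A$ and $B$ be groups with a common subgroup $P$. Suppose that $\sN_A$ and $\sN_B$ are conjugation-invariant sets of orderings of $A$ and $B$ with the same set of restrictions to $P$. Then any members of $\sN_A$ and $\sN_B$ that agree on $P$ have a common extension to an ordering of $A\ast_PB$.
\end{theorem}

\section{The proof of Theorem \ref{thm:cable}}\label{sec:cable}

Put $h=\mu^q\lambda^p$ and $a=\mu^u\lambda^v$, which form a basis of $P$. By the description of the cable group recalled in \cite[Section 2]{CW},
\[\pi_1(C)=\pi_1(K)\ast_P\Gamma,\qquad \Gamma=\langle a,t\mid at^p=t^pa\rangle,\qquad h=t^p.\]
Here $\Gamma$ is the group of the cable space, and $h$ is central in $\Gamma$. The peripheral subgroup $P_C$ of $C$ is generated by
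\[\mu_C=at^{-v}\qquad\text{and}\qquad\lambda_C=\mu_C^{-pq}h.\]

Set $\theta=v/p$. Call an action of $\Gamma$ on $\bR$ \emph{normalised} if $t$ acts as $T_{1/p}$. Such an action takes values in $\sH$. It is determined by the image of $\mu_C$, which may be any element of $\sH$, and $a$ acts as $\mu_CT_\theta$. Since $\tau(h)=1$, its slopes $s$ on $P$ and $r$ on $P_C$ are given by
\begin{equation}\label{eq:slopes}
\tau(a)=\rho_s:=\frac{u-vs}{q-ps}=\theta+\frac1{p(q-ps)},\qquad r=pq-\frac1{\tau(\mu_C)}.
\end{equation}
The function $s\mapsto\rho_s$ increases from $\theta$ to $\infty$ on $(-\infty,q/p)$, and from $-\infty$ to $\theta$ on $(q/p,\infty)$. Also $\rho_\infty=\theta$, $\rho_{s_-}=1$ and $\rho_{s_+}=0$. Define
\[X(\rho)=\sup_{n\ge1}\frac{\fl{n\rho}-\fl{n\theta}}{n}.\]
This function is nondecreasing, and $X(\rho)\ge\rho-\theta$ because the terms tend to $\rho-\theta$. The following three lemmas are proved at the end of the section.

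\begin{lemma}\label{lem:bound}
Let $f\in\sH$ and $\rho=\tau(fT_\theta)$. Then $\tau(f)\le X(\rho)$. If $\rho\ge\theta$, then also $\tau(f)\ge0$.
\end{lemma}

\begin{lemma}\label{lem:realise}
There is a conjugate $f$ of $T_x$ in $\sH$ with $\tau(fT_\theta)=\rho$ in each of the following cases:
\begin{enumerate}
\item $x=\rho-\theta$;
\item $\rho-\theta<x<X(\rho)$;
\item $0<x<\rho-\theta$ and $\rho\le1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:formula}
If $\delta<s_+$ and $\delta\ne q/p$, then $X(\rho_\delta)$ is nonzero and has the sign of $q/p-\delta$. The right side of \eqref{eq:main} equals $pq-1/X(\rho_\delta)$.
\end{lemma}

For $\delta=q/p$ the right side of \eqref{eq:main} is $pq$, since the terms are nonnegative and the term $j=p$ vanishes. We next show how to pass between orderings of $\pi_1(C)$ and normalised actions.

\begin{lemma}\label{lem:restrict}
Consider an ordering of $\pi_1(C)$ with $h$ positive, of slope $s$ on $P$ and $r$ on $P_C$. Then $s=q/p$ if and only if $r=pq$. If $r\ne pq$, then $\langle h\rangle$ is cofinal in $\Gamma$, and there is a normalised action with slopes $s$ and $r$.
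\end{lemma}

\begin{proof}
As $h$ is central in $\Gamma$, the elements of $\Gamma$ lying between two powers of $h$ form a subgroup $B$. It contains $t$, so it contains $a$ if and only if it contains $\mu_C$. Now $a\in B$ exactly when $s\ne q/p$, and $\mu_C\in B$ exactly when $r\ne pq$. This proves the first claim, and shows that $B=\Gamma$ if $r\ne pq$. In that case $t>\id$ in the dynamic realisation of $\Gamma$, and a change of coordinate makes $t=T_{1/p}$. Positive elements have $\tau\ge0$, so the action has the same slopes as the ordering.
\end{proof}

\begin{lemma}\label{lem:extend}
Every $s\in\sD(K)$ is the slope on $P$ of an ordering of $\pi_1(C)$. If a normalised action has slope $s\in\sD(K)$ on $P$ and slope $r$ on $P_C$, then $r\in\sD(C)$.
\end{lemma}

\begin{proof}
Let $\sN_K$ consist of all orderings of $\pi_1(K)$. Let $\sN_\Gamma$ consist of the orderings of $\Gamma$ all of whose conjugates have slope in $\sD(K)$ on $P$. The group $P$ injects with finite index into the abelianisation $\bZ^2$ of $\Gamma$. So any ordering of $P$ extends to $\bZ^2$, and then lexicographically to an ordering of $\Gamma$ whose conjugates all agree on $P$. By Proposition \ref{prp:equiv}, it follows that $\sN_K$ and $\sN_\Gamma$ have the same restrictions to $P$, namely the orderings with slope in $\sD(K)$.

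By Theorem \ref{thm:BG}, every member of $\sN_\Gamma$ extends to $\pi_1(C)$, which gives the first claim. For the second, apply the construction of Lemma \ref{lem:flip} to the action. The result lies in $\sN_\Gamma$ and has slope $r$ on $P_C$.
\end{proof}

We can now prove the theorem, using Proposition \ref{prp:equiv} to read thresholds from $\sD(K)$ and $\sD(C)$.

Suppose first that $\delta\ge s_+$, including the case $\delta=\infty$. Choose a finite $s\in\sD(K)$ with $s\ge s_+$. Then $0\le\rho_s<\theta$, so the term $n=1$ gives $X(\rho_s)\ge0$. By Lemma \ref{lem:realise}, every $x\in[\rho_s-\theta,0)$ occurs as $\tau(\mu_C)$ in a normalised action of slope $s$ on $P$. Lemma \ref{lem:extend} gives $pq-1/x\in\sD(C)$. Letting $x$ increase to $0$ shows that $C$ is not decayed.

Now suppose that $\delta<s_+$, and let $R$ be the right side of \eqref{eq:main}. Recall that $\delta\in\sD(K)$. If $\delta=q/p$, then Lemmas \ref{lem:extend} and \ref{lem:restrict} give $R=pq\in\sD(C)$. Otherwise, cases (1) and (2) of Lemma \ref{lem:realise} give normalised actions of slope $\delta$ on $P$ with $\tau(\mu_C)$ equal or arbitrarily close to $X(\rho_\delta)$. Since $\sD(C)$ is closed, Lemmas \ref{lem:extend} and \ref{lem:formula} again give $R\in\sD(C)$. Hence $\delta(C)\ge R$.

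For the reverse inequality, take an ordering of $\pi_1(C)$ with finite slope $r$ on $P_C$. Reversing it if necessary, we may assume that $h$ is positive. Its slope $s$ on $P$ lies in $\sD(K)$, so $s\le\delta$ or $s=\infty$. If $s=q/p$, then $\delta\ge q/p$ and $r=pq\le R$. Otherwise Lemma \ref{lem:restrict} provides a normalised action, in which $x=\tau(\mu_C)=1/(pq-r)$ is nonzero. There are two cases, and in each we apply Lemma \ref{lem:bound} to $f=\mu_C$.
\begin{enumerate}
\item If $s<q/p$ or $s=\infty$, then $\rho_s\ge\theta$, so $x>0$ and $r<pq$. This suffices when $\delta\ge q/p$. When $\delta<q/p$ we have $\rho_s\le\rho_\delta$, so $0<x\le X(\rho_\delta)$ and $r\le R$.
\item If $q/p<s\le\delta$, then $\rho_s\le\rho_\delta$, so $x\le X(\rho_\delta)<0$ and again $r\le R$.
\end{enumerate}
Thus $\delta(C)=R$. It remains to prove the three postponed lemmas.

\begin{proof}[Proof of Lemma \ref{lem:bound}]
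We use the theorem of Jankins, Neumann and Naimi \cite{JN,Naimi} in the form given by Calegari and Walker \cite[Theorem 3.9]{CaW}: for all $f_1,f_2\in\sH$,
\[\tau(f_1f_2)\le\sup_{n\ge1}\frac{\fl{n\tau(f_1)}+\fl{n\tau(f_2)}+1}{n}.\]
Take $f_1=fT_\theta$ and $f_2=T_{-\theta-\epsilon}$ with $\epsilon>0$. Since $\fl{-n\theta-n\epsilon}+1\le-\fl{n\theta}$, we get $\tau(fT_{-\epsilon})\le X(\rho)$. Now let $\epsilon$ tend to $0$. For the second claim, if $\tau(f)<0$ then $f<T_{-\epsilon}$ for some $\epsilon>0$, and so $\rho\le\theta-\epsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:realise}]
The group $\sH$ is path-connected. So as $f=\phi T_x\phi^{-1}$ runs over the conjugates of $T_x$, the values $\tau(fT_\theta)$ fill an interval containing $x+\theta$. This gives (1).

In case (2) it suffices to find a value at most $\rho$, which we do with the interleaving construction of \cite{JN}. Choose $n$ with $x<(k-l)/n$, where $k=\fl{n\rho}$ and $l=\fl{n\theta}$. Choose $0<\epsilon<1/n$ with
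\[x+\epsilon\le\frac{k-l}n\qquad\text{and}\qquad\theta\le\frac{l+1}n-\epsilon.\]
Let $\phi\in\sH$ fix $i/n$ and send $i/n+\epsilon$ to $(i+1)/n-\epsilon$, for every $i\in\bZ$. Then
\[fT_\theta\Big(\frac in\Big)\le f\Big(\frac{i+l+1}n-\epsilon\Big)=\phi\Big(\frac{i+l}n+\epsilon+x\Big)\le\frac{i+k}n\]
for all $i$. Hence $\tau(fT_\theta)\le k/n\le\rho$.

In case (3) it suffices to find a value at least $1$. Choose $0<\epsilon<\min(x,1)$, and let $\phi\in\sH$ fix the integers and send $1-\epsilon$ to $\theta$. Then $fT_\theta(0)=\phi(1-\epsilon+x)\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:formula}]
The number $X(\rho_\delta)$ is the supremum of $(k-\fl{n\theta})/n$ over all integers $n>0$ and $k$ with $k/n\le\rho_\delta$. Make the unimodular substitution $n=qj-pi$, $k=uj-vi$. Then $k/n=\rho_{i/j}$ and $pk-vn=j$, so
\[\frac{k-\fl{n\theta}}n=\frac{\ce{j/p}}{qj-pi}.\]

If $\delta<q/p$, then $X(\rho_\delta)\ge\rho_\delta-\theta>0$, so only pairs with $j>0$ matter. For these the constraints say that $i\le j\delta$, and the best choice is $i=\fl{j\delta}$. This gives the first line of \eqref{eq:main}.

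If $q/p<\delta<s_+$, then $\rho_\delta<0$. Every term in the definition of $X(\rho_\delta)$ is negative, as is their limit, so $X(\rho_\delta)<0$. Here $k/n<\theta$, which forces $j<0$. Changing the signs of $i$ and $j$, we find that $X(\rho_\delta)$ is the supremum of $-\fl{j/p}/(pi-qj)$ over all pairs with $j>0$ and $q/p<i/j\le\delta$. These terms are negative, so $j\ge p$. Hence $-1/X(\rho_\delta)$ is the supremum of $(pi-qj)/\fl{j/p}$ over the same pairs. This gives the second line of \eqref{eq:main}, since values of $j$ with $\fl{j\delta}\le jq/p$ do not affect a positive supremum.
\end{proof}

\section{Surgery on cables}\label{sec:surgery}

Throughout this section $\delta=\delta(K)\le s_-$. Thus $\theta<\rho_\delta\le1$ and $0<X(\rho_\delta)\le1$, and $\delta(C)=pq-1/X(\rho_\delta)$. To handle surgery at the threshold itself we need one more property of $X$.

\begin{lemma}\label{lem:flat}
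If $\theta<\rho\le1$, then $X(\rho+\eta)=X(\rho)$ for all sufficiently small $\eta>0$.
\end{lemma}

\begin{proof}
We first show that $X(\rho)>\rho-\theta$. It suffices to find $n\ge1$ for which the fractional parts satisfy $\{n\rho\}<\{n\theta\}$. If $\rho$ is irrational, take $n\equiv1\pmod p$ with $\{n\rho\}<1/p$. If $\rho$ has denominator $d$ not divisible by $p$, take $n=d$. If $p$ divides $d$, take $n$ with $\{n\rho\}=1/d$. Then $n$ is prime to $p$, so $\{n\theta\}\ge1/p\ge1/d$. Equality throughout would give $d=p$ and then $\rho-\theta\in\bZ$, which is false.

The $n$th term of $X(\rho+\eta)$ is less than $\rho+\eta-\theta+1/n$. So there is an $n_0$ such that, for small $\eta$, all terms with $n\ge n_0$ are less than $X(\rho)$. The finitely many other terms do not change when $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
Suppose that $r<\delta(C)$, and put $x=1/(pq-r)$. Then $0<x<X(\rho_\delta)\le1$. In particular $x$ is not an integer, so the slope $r$ has distance at least two from the fibre slope $pq$. Filling the cable space along $r$ therefore gives a Seifert manifold over the disc with two exceptional fibres \cite[Section 7]{Gordon}. Its group $\Gamma_r=\Gamma/\langle\langle\alpha_r\rangle\rangle$ contains $P$ and is left-orderable \cite[Theorem 1.1]{BRW}, and
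\[\pi_1(S^3_r(C))=\pi_1(K)\ast_P\Gamma_r.\]

One of the three cases of Lemma \ref{lem:realise} applies to $x$ and $\rho_\delta$. This gives a normalised action of slope $\delta$ on $P$ in which $\mu_C$ is conjugate in $\sH$ to $T_x$. Writing $r=m/n$, we see that $\alpha_r=\mu_C^{m-pqn}h^n$ acts trivially, so the action descends to $\Gamma_r$. By Theorem \ref{thm:cofinal}, the group $\pi_1(K)$ also has an action of slope $\delta$. In each of the two groups, consider the orderings all of whose conjugates have slope $\delta$ on $P$. By Lemma \ref{lem:flip}, both families restrict to the set of all orderings of $P$ of slope $\delta$. Theorem \ref{thm:BG} now shows that $\pi_1(S^3_r(C))$ is left-orderable.

If $r>\delta(C)$, then $C$ is $r$-decayed, and $\pi_1(S^3_r(C))$ is not left-orderable by \cite[Theorem 3]{CW}.

Finally, suppose that $r=\delta(C)$ and that $\pi_1(S^3_r(C))$ is left-orderable. Order $\pi_1(C)$ lexicographically, so that the kernel $N$ of the quotient map is convex and $h$ is positive. The quotient is nontrivial, torsion-free and normally generated by $\mu_C$. Hence $N\cap P_C=\langle\alpha_r\rangle$, and the ordering has slope $r\ne pq$ on $P_C$. By Lemma \ref{lem:restrict}, $\langle h\rangle$ is cofinal in $\Gamma$. The dynamic realisation of $\Gamma/(\Gamma\cap N)$ therefore gives a normalised action in which $\alpha_r$ acts trivially. Its slope on $P$ is that of the ordering, and so lies in $\sD(K)$. It follows that $\tau(a)\le\rho_\delta$.

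In this action the image of $P_C$ is cyclic and generated by a root of $T_1$. So $\mu_C=\phi T_x\phi^{-1}$ for some $\phi\in\sH$, where $x=1/(pq-r)=X(\rho_\delta)$. Put $f_\epsilon=\phi T_{x+\epsilon}\phi^{-1}$. As $\epsilon$ tends to $0$, the number $\tau(f_\epsilon T_\theta)$ tends to $\tau(a)\le\rho_\delta$. For small $\epsilon>0$, Lemmas \ref{lem:bound} and \ref{lem:flat} now give
\[x+\epsilon\le X(\tau(f_\epsilon T_\theta))\le X(\rho_\delta)=x,\]
a contradiction.
\end{proof}

\section{The threshold of a fibred positive knot}\label{sec:positive}

The following inequality does not require the knot to be decayed.

\begin{proposition}\label{prp:positive}
Let $K$ be a nontrivial fibred positive knot of genus $g$. If $\pi_1(K)$ acts on $\bR$ with $\mu>\id$, then $\mu^{2g-1}\lambda(z)>z$ for some $z\in\bR$.
\end{proposition}

\begin{proof}
Choose a positive diagram without nugatory crossings, having $c\ge3$ crossings and $n$ Seifert circles. Its canonical Seifert surface has minimal genus \cite{Cromwell}. So $c-n=2g-1$, and this surface is the fibre.

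\emph{Generators.} The crossings cut the projection into edges. Each edge $e$ has a Wirtinger generator $x_e$, which is conjugate to $\mu$, so $x_e>\id$. Each region $R$ has a Dehn generator $g_R$. The edges are coherently co-oriented so that $g_{R'}=x_eg_R$ when $R$ is on the lower side of $e$ and $R'$ is on its upper side.

At a crossing, let $W$ be the region on the lower side of both strands and $E$ the opposite region. Let $S$ be the region between the incoming edges, and $N$ the region between the outgoing edges. All crossings have the same sign, so we can choose the direction of travel along $K$ in such a way that the under-strand always enters between $W$ and $S$. Write $x$ for the generator of the incoming under-edge and $y$ for that of the over-strand. Then
\[g_S=xg_W,\qquad g_N=yg_W,\qquad g_E=yxg_W,\]
and the outgoing under-edge has generator $yxy^{-1}$.

Start on any edge, with generator $x_0$, and let $y_1,\dots,y_c$ be the generators of the strands that we pass under. Put $x_j=y_jx_{j-1}y_j^{-1}$, so that $x_c=x_0$. After conjugating $P$ we may take $\mu=x_0$. The product $L=y_c\cdots y_1$ is the blackboard longitude $\mu^c\lambda$. Suppose for a contradiction that
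\begin{equation}\label{eq:assume}
\mu^{-n}L(z)\le z\quad\text{for all } z\in\bR.
\end{equation}
Changing the starting edge conjugates $\mu^{-n}L$, so it does not affect this assumption.

\emph{Columns.} Since the canonical surface is a fibre, the Seifert graph becomes a tree when parallel edges are identified \cite[Theorem 1]{Futer}. The crossings thus fall into $n-1$ \emph{columns}, each consisting of all the crossings that join a given pair of Seifert circles. The crossings of a column cut the annulus between these two circles into discs. No part of the diagram inside such a disc connects the two circles, because the graph is a tree. Hence the column is cyclically ordered so that the region $N$ of each crossing is the region $S$ of the next. A column with only one crossing would be nugatory, so each has at least two.

\emph{A first estimate.} Fix $z\in\bR$. At each crossing $k$, let $d_k(z)$ be the largest integer $d$ with $y^dg_W(z)\le g_S(z)$. Then $d_k(z)\ge0$, and $d_k(z)\ge1$ exactly when $g_N(z)\le g_S(z)$. By the cyclic ordering, the latter holds for at least one crossing in every column.

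Mark each edge with the point $g_R(z)$, where $R$ is the region on its lower side. On passing under a crossing, the mark changes from $g_W(z)$ to $g_N(z)=yg_W(z)$, and the generator is conjugated by $y$. On passing over a crossing, the mark changes from $g_S(z)$ to $g_W(z)$, and the generator remains $y$. Let $m_0$ be the initial mark. By induction along the knot, an edge $e$ with mark $m$ satisfies
\[L'(m_0)\ge x_e^{d'}(m),\]
where $L'$ is the product of the $y_j$ met so far and $d'$ is the sum of the $d_k(z)$ at the crossings passed over so far. After a full circuit,
\[L(m_0)\ge\mu^{d(z)}(m_0),\qquad\text{where } d(z)=\sum_kd_k(z).\]
Equality here requires $y^{d_k(z)}g_W(z)=g_S(z)$ at every crossing. That would force every $d_k(z)\ge1$, and hence $d(z)\ge c>n$. So \eqref{eq:assume} implies that $d(z)\le n-1$. We conclude that, for every $z$, each column contains exactly one crossing with $d_k(z)\ne0$, and that $d_k(z)=1$ there.

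It follows that $x$ and $y$ never agree at a point. Indeed, otherwise we could choose $z$ with $g_N(z)=g_S(z)$ at the crossing in question. The other crossings of its column could not all have $g_N(z)>g_S(z)$, so the column would contain two crossings with $d_k(z)\ne0$. Each crossing is therefore an \emph{ascent}, where $y>x$, or a \emph{descent}, where $y<x$. Every column contains exactly one descent, so there are $n-1$ descents and at least $n-1$ ascents. Since $d_k(z)\le1$ for all $z$, we also have
\begin{equation}\label{eq:square}
x<y^2\quad\text{at every descent.}
\end{equation}

\emph{A second estimate.} Put $f_j=x_j^{-1}y_j$ if the $j$th crossing that we pass under is an ascent, and $f_j=y_j$ if it is a descent. In both cases $f_j>\id$ and $f_jx_{j-1}f_j^{-1}=x_j$. If there are $b$ ascents, then $f_c\cdots f_1=\mu^{-b}L$. By \eqref{eq:assume} we must have $b<n$, so $b=n-1$ and $c=2n-2$. As $c\ge3$, there are at least two descents.

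Choose the starting edge so that the first crossing passed under is a descent, and let the $l$th be the next descent. Put $F=f_{l-1}\cdots f_2$, which is either the identity or greater than it. Then
\[\mu^{-n}L=f_c\cdots f_{l+1}\,M,\qquad\text{where } M=y_lFx_1^{-1}y_1=y_lx_{l-1}^{-1}Fy_1.\]
By \eqref{eq:square} we have $x_{l-1}<y_l^2$ and $x_0<y_1^2$, and conjugating the latter by $y_1$ gives $x_1<y_1^2$. The two expressions for $M$ now yield
\[M>y_ly_1^{-1}\qquad\text{and}\qquad M>y_l^{-1}y_1.\]
If $y_l(0)\ge y_1(0)$, the first inequality shows that $M$ moves the point $y_1(0)$ upwards. Otherwise the second shows that $M$ moves $0$ upwards. Since every $f_j>\id$, this contradicts \eqref{eq:assume}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Write $g=g(K)$, and let $s\in\sD(K)$ be finite. By Theorem \ref{thm:cofinal}, there is an action of $\pi_1(K)$ in which $P$ has no global fixed point and has slope $s$. After reflecting $\bR$ if necessary, $\tau(\mu)>0$. Proposition \ref{prp:positive} gives $\tau(\mu^{2g-1}\lambda)\ge0$, which says that $s\le2g-1$.

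That $2g-1$ belongs to $\sD(K)$ is known from the circle actions of Boyer, Gordon and Hu \cite{BGH}. We recall the argument for fibred knots. Give the interior of the fibre a complete hyperbolic metric of finite area. By Nielsen's construction, the action of the fibre group on the circle at infinity extends to $\pi_1(K)$. Since $H^2(\pi_1(K);\bZ)=0$, this action lifts to $\sH$. The Euler number of the hyperbolic structure gives $\tau(\lambda)=\pm(2g-1)$. The meridian fixes the parabolic fixed point of $\lambda$, so $\tau(\mu)$ is an integer. Changing the lift by a homomorphism $\pi_1(K)\to\langle T_1\rangle$ makes $\tau(\mu)=\mp1$ and leaves $\tau(\lambda)$ unchanged. The resulting action has slope $2g-1$, and Lemma \ref{lem:flip} applies. Hence $\delta(K)=2g-1$.

Surgeries of slope greater than $2g-1$ are now covered by \cite[Theorem 3]{CW}. Suppose that $\pi_1(S^3_{2g-1}(K))$ is left-orderable, and order $\pi_1(K)$ lexicographically. By Theorem \ref{thm:cofinal}, $P$ has no global fixed point in the dynamic realisation of the quotient. Since $\mu^{2g-1}\lambda$ acts trivially, $\mu$ has no fixed point. After a reflection if necessary, this contradicts Proposition \ref{prp:positive}.
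\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HH}]
Suppose that $\delta(K)$ is either $\infty$ or $2g(K)-1$. By Theorem \ref{thm:positive}, this holds for nontrivial fibred positive knots. No integer lies strictly between $s_-$ and $s_+$, so the conditions $\delta(K)<s_+$, $\delta(K)<q/p$ and $\delta(K)\le s_-$ are equivalent. If they fail, then $\delta(C)=\infty$ by Theorem \ref{thm:cable}. If they hold, the infimum in \eqref{eq:main} is attained at $j=1$, and
\[\delta(C)=pq-q+p\,(2g(K)-1)=2g(C)-1.\]
Theorem \ref{thm:surgery} then describes the left-orderable surgeries. In both cases $C$ satisfies the assumption made on $K$, so the result follows by induction on the number of cablings.
\end{proof}

\end{document}
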